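\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\av}{av}
\allowdisplaybreaks[4]

\begin{document}
\title{On the truncation error of the perturbation series for eigenvalues and eigenprojections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wahl showed that a simple eigenvalue and its eigenprojection have convergent perturbation series if the perturbation, weighted on both sides by the square root of the reduced resolvent, has norm $\delta<1/2$. We determine the worst-case truncation error of these series, for every order and every $\delta$. For the eigenvalue, our bound has the best possible constant. For the eigenprojection, it is optimal up to an absolute constant, holds in the trace norm, and has a prefactor that can be smaller than the known one by an arbitrarily large factor. We also prove a version for clusters of eigenvalues, with constants that do not depend on the cluster. For empirical covariance operators, the new prefactor has the size of the linear term.
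\end{abstract}

\section{Introduction}

The analysis of spectral methods often starts by replacing a perturbed eigenvalue or eigenprojection with the first few terms of its perturbation series. How far such an analysis reaches depends on the available bound for the discarded terms.

Let $\Sigma=\sum_k\lambda_kP_k$ and $\hat\Sigma=\Sigma+E=\sum_k\hat\lambda_k\hat P_k$ be compact self-adjoint operators, with eigenvalues in non-increasing order and rank-one eigenprojections. Let $\lambda_j$ be a simple eigenvalue, with gap $g_j=\min_{k\neq j}|\lambda_k-\lambda_j|$ and reduced resolvent $R_j=\sum_{k\neq j}(\lambda_k-\lambda_j)^{-1}P_k$. Write $\lambda_j^{(n)}$ and $P_j^{(n)}$ for the $n$-th Taylor coefficients at $t=0$ of the $j$-th eigenvalue and eigenprojection of $\Sigma+tE$.

The classical condition for convergence of the two series is $\|E\|_\infty<g_j/2$, see Kato \cite[Section II.3]{K95}. Wahl \cite{W19} replaced it by the weaker condition $\delta_j<1/2$, where
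\[
\delta_j=\|W_jEW_j\|_\infty,\qquad W_j=|R_j|^{1/2}+g_j^{-1/2}P_j.
\]
Put $\beta_j=g_j^{-1/2}\||R_j|^{1/2}EP_j\|_2$, and let $\delta_j'$ be the largest operator norm of the four blocks of $W_jEW_j$ with respect to $P_j$ and $I-P_j$. Then $\beta_j\leq\delta_j'\leq\delta_j\leq2\delta_j'$. For $\delta_j<1/2$, Theorems 1 and 2 of \cite{W19} read
\begin{align}
\Big\|\hat P_j-\sum_{n=0}^{p-1}P_j^{(n)}\Big\|_2&\leq4\beta_j\frac{(4\delta_j')^{p-1}}{(1-2\delta_j)^2},&&p\geq1,\label{EqOldP}\\
\Big|\hat\lambda_j-\sum_{n=0}^{p-1}\lambda_j^{(n)}\Big|&\leq12g_j\beta_j^2\frac{(4\delta_j')^{p-2}}{(1-2\delta_j)^3},&&p\geq2.\label{EqOldL}
\end{align}
These bounds need not tend to zero as $p\to\infty$. In addition, $\beta_j$ can be much larger than the norm $\sqrt2\|R_jEP_j\|_2$ of the linear term, and this loss is inherited by every order.

In this paper, we replace the right-hand sides of \eqref{EqOldP} and \eqref{EqOldL} by
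\[
80\kappa_j\frac{(2\delta_j)^{p-1}}{1-2\delta_j}\qquad\text{and}\qquad g_j\beta_j^2\frac{(2\delta_j)^{p-2}}{1-2\delta_j},
\]
respectively, where
\[
\kappa_j=\sum_{m\geq1}\frac{\|(R_jE)^mP_j\|_2}{(2\delta_j)^{m-1}}\leq2\beta_j.
\]
For each $p$ and each value of $\delta_j$, the second bound is the best possible, and the first is the best possible up to the value of the constant. The first bound holds in the trace norm. At the cost of a factor of order $p^{3/2}(1-2\delta_j)^{-2}$, its Hilbert--Schmidt version extends to any group of consecutive eigenvalues.

The passage from $\beta_j$ to $\kappa_j$ changes the rates for random perturbations. Consider the empirical covariance operator of $n$ observations with independent sub-Gaussian coefficients and $\lambda_k=e^{-k}$. Then \eqref{EqOldP} gives a remainder of order $(j/n)^{p/2}$, while we obtain $n^{-1/2}(j/n)^{(p-1)/2}$. The linear term has order $n^{-1/2}$, so it determines the error of $\hat P_j$ whenever $j=o(n)$.

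The closest earlier results are in \cite{W19} itself. Its appendix uses contour integrals to reach the rate $(2\delta_j)^p/(1-2\delta_j)$, but without the prefactors $\beta_j$ and $\beta_j^2$, and with a dimension-dependent constant for eigenvalues. The norms $\|(R_jE)^mP_j\|_2$ appear in \cite[Corollaries 4 and 5]{W19}, which bound $\|\hat P_j-P_j\|_2$ and suggested our definition of $\kappa_j$. That line of work is continued in Wahl \cite{W26}, which we know through the accounts in \cite{BP26,SW26}, and in Stankewitz and Wahl \cite{SW26}, who treat a multiple eigenvalue. For $p=2$, the remainders there have the order $\beta_j\delta_j$ of \eqref{EqOldP}. For clusters, linear expansions under a weighted condition are due to Jirak and Wahl \cite{JW24} and Bae and Polonik \cite{BP26}. Their constants grow with the number of eigenvalues in the cluster, see Remark \ref{RemCluster}. Other bounds for empirical eigenprojections can be found in \cite{JW23,KL17b,RW20}.

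Our proofs use several classical tools: Carath\'eodory's coefficient inequality \cite{D83}, unitary dilations \cite{SN10}, inequalities of Stein type \cite{S52}, the description of invariant subspaces as graphs \cite{S73}, and the Feshbach--Schur reduction \cite{DSS21}.

\subsection*{Further notation}
All operators act on a separable Hilbert space $\mathcal H$, which we complexify when necessary. The inner product is linear in its second argument, and $(v\otimes w)f=\langle w,f\rangle v$. We write $P_k=u_k\otimes u_k$. As in \cite{W19}, we assume that the $u_k$ form an orthonormal basis, and that $\Sigma$ and $\hat\Sigma$ are positive if $\dim\mathcal H=\infty$. The coordinates of a vector $v$ are $v_k=\langle u_k,v\rangle$. The operator, Hilbert--Schmidt and trace norms are denoted by $\|\cdot\|_\infty\leq\|\cdot\|_2\leq\|\cdot\|_1$.

\section{Main results and some consequences}
\subsection{Error bounds for Taylor approximations}
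Fix $j$ with $g_j>0$. It is useful to allow any upper bound $\delta$ in place of $\delta_j$, so we define
\[
\kappa_j(\delta)=\sum_{m\geq1}(2\delta)^{1-m}\|(R_jE)^mP_j\|_2,\qquad\delta>0.
\]
Splitting each $R_j$ into $|R_j|^{1/2}\operatorname{sign}(R_j)|R_j|^{1/2}$ gives $\|(R_jE)^mP_j\|_2\leq\beta_j\delta_j^{m-1}$. Hence
\begin{equation}\label{EqKappaBeta}
\|R_jEP_j\|_2\leq\kappa_j(\delta)\leq2\beta_j\qquad\text{for }\delta\geq\delta_j.
\end{equation}
We begin with eigenprojections.

\begin{thm}\label{ThmP}
Let $\delta>0$ satisfy $\delta\geq\delta_j$. Then $\|P_j^{(n)}\|_1\leq80\kappa_j(\delta)(2\delta)^{n-1}$ for all $n\geq1$. If $\delta<1/2$, then for all $p\geq1$,
\[
\Big\|\hat P_j-\sum_{n=0}^{p-1}P_j^{(n)}\Big\|_1\leq80\kappa_j(\delta)\frac{(2\delta)^{p-1}}{1-2\delta}.
\]
\end{thm}

\begin{remark}\label{RemConst}
By \eqref{EqKappaBeta} and $2\delta_j\leq4\delta_j'$, Theorem \ref{ThmP} implies \eqref{EqOldP} up to the absolute constant, which we have not optimized. The proof also gives
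\begin{equation}\label{EqSmallConst}
\Big\|\hat P_j-\sum_{n=0}^{p-1}P_j^{(n)}\Big\|_2\leq\sqrt2\,p\min(\beta_j,\kappa_j(\delta))\frac{(2\delta)^{p-1}}{(1-2\delta)^2}.
\end{equation}
For $p\leq2$ and $\delta=\delta_j$, this improves the constant in \eqref{EqOldP} as well.
\end{remark}

For eigenvalues we obtain the exact constant.

\begin{thm}\label{ThmL}
We have $|\lambda_j^{(n)}|\leq g_j\beta_j^2(2\delta_j)^{n-2}$ for all $n\geq2$. If $\delta_j<1/2$, then for all $p\geq2$,
\[
\Big|\hat\lambda_j-\sum_{n=0}^{p-1}\lambda_j^{(n)}\Big|\leq g_j\beta_j^2\frac{(2\delta_j)^{p-2}}{1-2\delta_j}.
\]
\end{thm}

\begin{remark}
In \cite[Appendix A.2]{W19} it is conjectured that the left-hand side is at most $Cg_j(2\delta_j)^p/(1-2\delta_j)$ with $C=1/2$, for all $p\geq1$. Since $\beta_j\leq\delta_j$, Theorem \ref{ThmL} gives $C=1/4$ for $p\geq2$. Adding $|\lambda_j^{(1)}|\leq g_j\delta_j$ gives $C=1/2$ for $p=1$. The value $1/2$ can also be reached with Cauchy's estimate, used as in \cite[Section II.3]{K95}, but that argument does not produce the factor $\beta_j^2$.
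\end{remark}

\subsection{Perturbation series under the classical condition}
For $\delta=\|E\|_\infty/g_j$ we have $\|R_jE\|_\infty\leq\delta$, and therefore $\kappa_j(\delta)\leq2\|R_jEP_j\|_2=\|P_j^{(1)}\|_1$. In this case, Theorem \ref{ThmP} says that the linear term controls the whole series.

\begin{corollary}
If $\delta=\|E\|_\infty/g_j<1/2$, then for all $p\geq1$,
\[
\Big\|\hat P_j-\sum_{n=0}^{p-1}P_j^{(n)}\Big\|_1\leq80\|P_j^{(1)}\|_1\frac{(2\delta)^{p-1}}{1-2\delta}.
\]
\end{corollary}

\subsection{Tightness of the bounds}
The first part of the next result shows that the dependence on $p$ and $\delta$ in Theorems \ref{ThmP} and \ref{ThmL} is optimal. The second part shows that a prefactor of the form $\kappa_j$ is necessary for each individual pair $(\Sigma,E)$.

\begin{proposition}\label{PropSharp}
{\rm(i)} Let $\delta\in(0,1/2)$, $c\in(0,1)$ and $p\geq1$. There are $2\times2$ matrices $\Sigma,E$ with $\delta_1=\delta$ and $\beta_1>0$ such that
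\[
\Big\|\hat P_1-\sum_{n=0}^{p-1}P_1^{(n)}\Big\|_2\geq c\sqrt2\beta_1\frac{(2\delta)^{p-1}}{1-2\delta}\geq\frac{c\,\kappa_1(\delta)}{\sqrt2}\frac{(2\delta)^{p-1}}{1-2\delta}
\]
and, if $p\geq2$,
\[
\Big|\hat\lambda_1-\sum_{n=0}^{p-1}\lambda_1^{(n)}\Big|\geq c\,g_1\beta_1^2\frac{(2\delta)^{p-2}}{1-2\delta}.
\]
{\rm(ii)} For all $\Sigma,E$ with $g_j>0$ and all positive $\delta\geq\delta_j$,
\[
\frac1{44}\kappa_j(2\delta)\leq\sup_{n\geq1}\frac{\|P_j^{(n)}\|_2}{(2\delta)^{n-1}}\leq80\kappa_j(\delta).
\]
\end{proposition}

\begin{remark}
Both ratios in \eqref{EqKappaBeta} can be arbitrarily large. Let $\Sigma=\operatorname{diag}(0,-1,-L)$ with $L>1$, and let $j=1$. Let $E$ be symmetric with $E_{13}=E_{23}=\delta\sqrt{L/2}$, $E_{12}=0$ and zero diagonal. Then $\delta_1=\delta$, $\|R_1EP_1\|_2=\delta/\sqrt{2L}$ and $\|(R_1E)^2P_1\|_2=\delta^2/2$. By part (ii), Theorem \ref{ThmP} is thus false with a constant multiple of $\|R_jEP_j\|_2$ as prefactor. If instead $E_{23}=0$, then $\kappa_1(\delta)=\beta_1/\sqrt L$.
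\end{remark}

\subsection{Extension to clusters of eigenvalues}\label{SecCluster}
Let $\J=\{j_1,\dots,j_2\}$ be an interval of indices with non-empty complement. We allow $j_2=\infty$, with $\lambda_\infty=0$. Put $P_\J=\sum_{i\in\J}P_i$ and $\hat P_\J=\sum_{i\in\J}\hat P_i$, the latter being understood as $I-\sum_{k<j_1}\hat P_k$ if $j_2=\infty$. Assume that $g_\J=\min_{i\in\J,k\notin\J}|\lambda_i-\lambda_k|$ is positive, and denote the Taylor coefficients of the perturbed projection by $P_\J^{(n)}$. We use the weights of \cite{JW24}, namely
\[
W=\sum_kd_k^{-1/2}P_k,\qquad d_k=\begin{cases}g_\J,&k\in\J,\\ \min_{i\in\J}|\lambda_k-\lambda_i|,&k\notin\J,\end{cases}
\]
and set $\delta_\J=\|WEW\|_\infty$ and $\beta_\J=\|(I-P_\J)WEWP_\J\|_2$. Finally, let
\begin{gather*}
R_{i,\J}=\sum_{k\notin\J}\frac{P_k}{\lambda_k-\lambda_i},\qquad T^{(m)}=\sum_{i\in\J}(-R_{i,\J}E)^mP_i,\\
\kappa_\J(\delta)=\sum_{m\geq1}(2\delta)^{1-m}\|T^{(m)}\|_2.
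\end{gather*}
For $\J=\{j\}$ these are the previous quantities. In general $P_\J^{(1)}=T^{(1)}+T^{(1)*}$. Since $\|W^{-1}R_{i,\J}W^{-1}\|_\infty\leq1$ for $i\in\J$, a columnwise estimate gives $\|T^{(m)}\|_2\leq\beta_\J\delta_\J^{m-1}$. Hence $\kappa_\J(\delta)\leq2\beta_\J$ for $\delta\geq\delta_\J$.

\begin{thm}\label{ThmJ}
Let $\delta>0$ satisfy $\delta\geq\delta_\J$. Then $\|P_\J^{(n)}\|_2\leq4n^{3/2}\kappa_\J(\delta)(2\delta)^{n-1}$ for all $n\geq1$. If $\delta<1/2$, then for all $p\geq1$,
\[
\Big\|\hat P_\J-\sum_{n=0}^{p-1}P_\J^{(n)}\Big\|_2\leq4p^{3/2}\kappa_\J(\delta)\frac{(2\delta)^{p-1}}{(1-2\delta)^3}.
\]
\end{thm}

\begin{remark}\label{RemCluster}
Let $p=2$ and $\delta_\J\leq1/4$. The bound in \cite{JW24} has order $\min(|\J|,|\J^c|)\delta_\J^2$. The bound in \cite{BP26}, which also covers finite sets $\J$ that are not intervals, has order $\sqrt D\beta_\J\delta_\J$, where $D$ is the number of distinct eigenvalues indexed by $\J$. For intervals, Theorem \ref{ThmJ} removes $\sqrt D$, replaces $\beta_\J$ by $\kappa_\J$, and applies to all $p$. We do not know whether the extra factor $p^{3/2}(1-2\delta)^{-2}$ relative to Theorem \ref{ThmP} can be dropped.
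\end{remark}

\section{Proof of the main results}
We continue the spectral subspace of $\Sigma+tE$ to the complex disc $|t|<1/(2\delta)$ and show that it remains the graph of a contraction. The Taylor coefficients can then be written as Fourier coefficients of positive operator-valued functions. This takes the place of a term-by-term estimate.

\subsection{Preliminary lemmas}
Let $\D$ be the open unit disc. For a holomorphic function $f$ on $\D$, we write $f^{(n)}$ for its $n$-th Taylor coefficient at $0$. The average of a function over the circle $t=re^{i\phi}$ is denoted by $\av_r$. The first lemma is an operator form of Carath\'eodory's inequality.

\begin{lemma}\label{LemCar}
Let $\Omega$ be a holomorphic operator-valued function on $\D$ with $\Omega(0)=0$ and $\|\Omega(t)\|_\infty\leq1$. Then $F=(I-\Omega)^{-1}$ is holomorphic on $\D$, and $\|F^{(n)}\|_\infty\leq1$ for all $n\geq0$.
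\end{lemma}

\begin{proof}
The Schwarz lemma gives $\|\Omega(t)\|_\infty\leq|t|$, so $F$ is well defined, and $F^{(0)}=I$. The function
\[
\mu=F+F^*-I=F^*(I-\Omega^*\Omega)F
\]
is positive. It satisfies $\av_r\mu=I$ and $\av_r(e^{-in\phi}\mu)=r^nF^{(n)}$ for $n\geq1$. For unit vectors $v,w$, positivity gives $2|\langle v,\mu w\rangle|\leq\langle v,\mu v\rangle+\langle w,\mu w\rangle$. Averaging yields $r^n|\langle v,F^{(n)}w\rangle|\leq1$. Now let $r\to1$.
\end{proof}

The second lemma bounds the nonlinear part of $F$ uniformly in $n$.

\begin{lemma}\label{LemQuad}
In Lemma \ref{LemCar}, suppose that $\Omega(t)$ has rank at most two for every $t$. Then for all $n\geq1$,
\[
\|F^{(n)}-\Omega^{(n)}\|_1\leq12\sup_{0<r<1}\av_r\|\Omega\|_\infty^2.
\]
\end{lemma}

\begin{proof}
Let $\Phi=F-I-\Omega=(I-\Omega)^{-1}\Omega^2$ and $\nu=\Phi+\Phi^*$. Fix $t$ and put $\rho=\|\Omega(t)\|_\infty<1$. For $z=\rho e^{i\alpha}$ we have
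\[
2\operatorname{Re}\frac{z^2}{1-z}+3\rho^2=\rho^2\,\frac{4(\cos\alpha-\rho)^2+1-\rho^2}{|1-z|^2}\geq0.
\]
By Sz.-Nagy's dilation theorem \cite[Section I.4]{SN10}, there is a unitary operator $U$ on a larger space such that $\Omega(t)^m$ is the compression of $(\rho U)^m$ for every $m\geq1$. The spectral theorem for $U$ thus gives $\nu(t)\geq-3\rho^2I$.

The quadratic form of $\nu(t)$ vanishes on $\ker\Omega(t)$, which has codimension at most two. So $\nu(t)$ has at most two negative eigenvalues, and
\[
\|\nu(t)\|_1\leq\tr\nu(t)+12\|\Omega(t)\|_\infty^2.
\]
As $\nu$ has rank at most four, it is continuous in the trace norm. Moreover, $\av_r\nu=0$ and $\av_r(e^{-in\phi}\nu)=r^n\Phi^{(n)}$. It follows that $r^n\|\Phi^{(n)}\|_1\leq\av_r\|\nu\|_1\leq12\av_r\|\Omega\|_\infty^2$, and we let $r\to1$.
\end{proof}

We return to the setting of Section \ref{SecCluster} and fix a positive $\delta\geq\delta_\J$. We normalize by replacing
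\[
\Sigma\ \text{ with }\ \frac{1}{g_\J}\Big(\Sigma-\frac{\lambda_{j_1}+\lambda_{j_2}}2I\Big),\qquad E\ \text{ with }\ \frac{E}{2\delta g_\J},
\]
and we keep the symbols $\lambda_k,d_k,W,T^{(m)}$ for the new operators. This divides $P_\J^{(n)}$ and $T^{(n)}$ by $(2\delta)^n$. Write $P=P_\J$, $Q=I-P$, $A=WEW$ and $H=H(t)=\Sigma+tE$. Then $W$ has a bounded inverse, $\|W\|_\infty\leq1$, $WP=P$ and $\|A\|_\infty\leq1/2$. The two prefactors become
\[
\kappa:=\sum_{m\geq1}\|T^{(m)}\|_2=\frac{\kappa_\J(\delta)}{2\delta},\qquad\beta:=\|QAP\|_2=\frac{\beta_\J}{2\delta},
\]
where the right-hand sides refer to the original operators. With $a=\lambda_{j_1}+1/2$, we have
\begin{equation}\label{EqSep}
|\lambda_k|\leq a-d_k/2\quad(k\in\J),\qquad|\lambda_k|\geq a+d_k/2\quad(k\notin\J).
\end{equation}

For $|z|=a$, the entries of the diagonal operator $W(\Sigma-z)W$ have modulus at least $1/2$. Hence $W(H(t)-z)W=W(\Sigma-z)W+tA$ is invertible for $t\in\D$. The Riesz projection
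\[
P(t)=\frac1{2\pi i}\oint_{|z|=a}(z-H(t))^{-1}\,dz
\]
is therefore holomorphic on $\D$, and $P(t)^*=P(\bar t)$. Its Taylor coefficients $P^{(n)}$ are the normalized $P_\J^{(n)}$. If $\delta<1/2$, then the ordered eigenvalues of $H(t)$ are continuous in $t\in[0,2\delta]$ and never equal $\pm a$. Since $t=2\delta$ corresponds to $\hat\Sigma$, we obtain
\begin{equation}\label{EqSeries}
\hat P_\J=P(2\delta)=\sum_{n\geq0}(2\delta)^nP^{(n)}.
\end{equation}

The next lemma shows that $H(t)/a$ decreases the indefinite quadratic form $\q(v)=\|Pv\|^2-\|Qv\|^2$. Let $H_Q=H_Q(t)$ be the compression of $H(t)$ to $\ran Q$.

\begin{lemma}\label{LemStein}
Let $t\in\D$ and $\gamma=(1-|t|^2)/(2a)$. For all $v\in\mathcal H$,
\begin{equation}\label{EqStein}
\gamma\|W^{-1}v\|^2\leq\q(v)-\q(Hv/a).
\end{equation}
Moreover, $H_Q$ is invertible, $B=aH_Q^{-1}$ is a contraction, and
\begin{align}
\gamma\sum_{m\geq0}\|W^{-1}(H/a)^mv\|^2&\leq\q(v),&&v\in\ran P(t),\label{EqSumP}\\
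\gamma\sum_{m\geq1}\|B^mw\|^2&\leq\|w\|^2,&&w\in\ran Q.\label{EqSumQ}
\end{align}
\end{lemma}

\begin{proof}
Put $e=tEv$, $h=Hv$ and $D_k=d_k/2$, so that $h_k=\lambda_kv_k+e_k$. By \eqref{EqSep}, we have $|h_k|\leq(a-D_k)|v_k|+|e_k|$ for $k\in\J$, and $(a+D_k)|v_k|\leq|h_k|+|e_k|$ for $k\notin\J$. The Cauchy--Schwarz inequality gives
\begin{align*}
|h_k|^2/a&\leq(a-D_k)|v_k|^2+|e_k|^2/D_k,&&k\in\J,\\
(a+D_k)|v_k|^2&\leq|h_k|^2/a+|e_k|^2/D_k,&&k\notin\J.
\end{align*}
Summing over $k$ and using $We=tAW^{-1}v$, we get
\[
\q(h)/a-a\q(v)\leq2\|We\|^2-\tfrac12\|W^{-1}v\|^2\leq-\tfrac12(1-|t|^2)\|W^{-1}v\|^2.
\]
This is \eqref{EqStein}. The spectral radius of $H/a$ on $\ran P(t)$ is less than one, so \eqref{EqSumP} follows by telescoping.

Next, apply \eqref{EqStein} with $QEQ$ in place of $E$. For $w\in\ran Q$ this gives $\gamma\|w\|^2\leq\|H_Qw/a\|^2-\|w\|^2$. The same holds for $H_Q(t)^*=H_Q(\bar t)$. Thus $H_Q$ is invertible, $\|B\|_\infty\leq1$, and $\gamma\|B^mw\|^2\leq\|B^{m-1}w\|^2-\|B^mw\|^2$. Summation proves \eqref{EqSumQ}.
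\end{proof}

We now describe $\ran P(t)$ as a graph and compare it with
\[
T(t)=\sum_{m\geq1}t^mT^{(m)},\qquad\text{for which}\quad\|T(t)\|_2\leq\kappa|t|.
\]

\begin{lemma}\label{LemGraph}
There is a holomorphic function $G=QGP$ on $\D$ with $G(0)=0$, $\|G(t)\|_\infty\leq1$ and $\ran P(t)=\ran(P+G(t))$. The function $K(t)=G(t)-G(\bar t)^*$ satisfies the hypotheses of Lemma \ref{LemCar}, and
\begin{equation}\label{EqCayley}
P(t)-P=K(t)(I-K(t))^{-1}(P-Q).
\end{equation}
The difference $V=G-T$ satisfies
\begin{equation}\label{EqV}
H_QVv=VHv+tTEv,\qquad v\in\ran P(t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EqSumP}, we have $\q\geq0$ on $\ran P(t)$. On $\ker P(t)$, the operator $H/a$ is invertible and its negative powers tend to zero, so \eqref{EqStein} gives $\q\leq0$ there. In particular, $P\colon\ran P(t)\to\ran P$ is bounded below. If $f\in\ran P$ is orthogonal to its image, then $f\in(\ran P(t))^\perp=\ker P(\bar t)$, and $\|f\|^2=\q(f)\leq0$. So this map is bijective, and $\ran P(t)$ is the graph of a contraction $G(t)\colon\ran P\to\ran Q$. We extend $G(t)$ by zero on $\ran Q$.

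Taking orthogonal complements gives $\ker P(t)=\ran(Q-G(\bar t)^*)$. This space is complementary to $\ran P$, so $P(t)\colon\ran P\to\ran P(t)$ is bijective as well. Hence $Z(t)=PP(t)|_{\ran P}$ is invertible, and $G(t)=QP(t)Z(t)^{-1}P$ is holomorphic.

It follows that $K$ is holomorphic, $K(0)=0$, and
\begin{equation}\label{EqNormK}
\|K(t)\|_\infty=\max(\|G(t)\|_\infty,\|G(\bar t)\|_\infty)\leq1.
\end{equation}
By the Schwarz lemma, $I+K$ is invertible. It maps $\ran P$ onto $\ran P(t)$ and $\ran Q$ onto $\ker P(t)$. Since $S=P-Q$ anticommutes with $K$, we have
\[
2P(t)-I=(I+K)S(I+K)^{-1}=(I+K)(I-K)^{-1}S.
\]
Subtracting $S$ gives \eqref{EqCayley}.

For $i\in\J$, the definition of $T$ gives $Tu_i=-tR_{i,\J}E(u_i+Tu_i)$. Multiplying by $\Sigma-\lambda_i$, we find that $tQEP=T\Sigma-H_QT$. If $v\in\ran P(t)$, then also $Hv\in\ran P(t)$, and therefore
\[
GHv=QHv=H_QGv+tQEPv=H_QVv+T\Sigma v.
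\]
Substituting $\Sigma=H-tE$ proves \eqref{EqV}.
\end{proof}

By \eqref{EqCayley} and Lemma \ref{LemCar}, we have in particular
\begin{equation}\label{EqConv}
\|P^{(n)}\|_2\leq\sum_{m=1}^n\|K^{(m)}\|_2,\qquad n\geq1.
\end{equation}

For the last two lemmas, let $\J=\{j\}$, so that $\lambda_j=0$ and $a=1/2$. Put
\[
u=u_j,\quad x(t)=G(t)u,\quad\tilde x(t)=T(t)u,\quad y(t)=W^{-1}x(t),\quad b=QAu.
\]
Then $\|b\|=\beta$, and $v(t)=u+x(t)$ is an eigenvector of $H(t)$. Its eigenvalue $\lambda(t)=\langle u,H(t)v(t)\rangle$ is holomorphic, with $\lambda(0)=0$ and $|\lambda(t)|<1/2$. On $\ran Q$, define $M=W^2$, $J=W\Sigma W$, $A_Q=QAQ$ and
\[
N(t)=W(H_Q(t)-\lambda(t))W=J+tA_Q-\lambda(t)M.
\]
Here $0\leq M\leq I$, and $J$ is diagonal with entries $\pm1$. The two components of $Hv=\lambda v$ are
\begin{equation}\label{EqEigen}
\lambda=t\langle u,Au\rangle+t\langle b,y\rangle,\qquad Ny=-tb.
\end{equation}
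Since $t\langle u,Ev\rangle=\lambda$, equation \eqref{EqV} becomes
\begin{equation}\label{EqXX}
(H_Q-\lambda)(x-\tilde x)=\lambda\tilde x,\qquad\text{or equivalently}\qquad\tilde x=(I-\lambda H_Q^{-1})x.
\end{equation}

\begin{lemma}\label{LemVec}
The operator $N(t)$ is invertible for $t\in\D$. For all $n\geq1$, we have $\|y^{(n)}\|\leq\beta$ and $\|x^{(n)}\|\leq\min(\beta,\kappa)$.
\end{lemma}

\begin{proof}
We have $N=J(I-\Omega)$, where $\Omega=\lambda JM-tJA_Q$ vanishes at zero and has norm at most $1/2+1/2$. So $N$ is invertible and $y=-t(I-\Omega)^{-1}Jb$. Lemma \ref{LemCar} gives $\|x^{(n)}\|\leq\|y^{(n)}\|\leq\beta$.

By Lemma \ref{LemStein}, we have $\|H_Q^{-1}\|_\infty\leq2$. Thus Lemma \ref{LemCar} also applies to $\lambda H_Q^{-1}$. As $x=(I-\lambda H_Q^{-1})^{-1}\tilde x$, we get $\|x^{(n)}\|\leq\sum_{m=1}^n\|\tilde x^{(m)}\|\leq\kappa$.
\end{proof}

The final lemma shows that $x(t)$ can be large only near the real axis, however close $|t|$ is to one.

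\begin{lemma}\label{LemAngle}
Let $t=re^{i\phi}$ with $0<r<1$ and $s=|\sin\phi|>0$. Then $\|N(t)^{-1}\|_\infty\leq8/s$ and $\|x(t)\|\leq5\kappa/s$.
\end{lemma}

\begin{proof}
We first show that the real number
\[
\theta=\frac{\langle v,\Sigma v\rangle}{\|v\|^2}=\frac{\langle y,Jy\rangle}{1+\|x\|^2}
\]
satisfies $|\theta|\leq1/2$. Put $\ell=|\lambda|<1/2$ and $m_k=1/d_k\in(0,1]$. By \eqref{EqEigen}, we have $-\lambda u+(J-\lambda M)y=-tA(u+y)$. Taking squared norms gives
\begin{equation}\label{EqEnergy}
\sum_{k\neq j}\big((1-\ell m_k)^2-\tfrac14\big)|y_k|^2\leq\tfrac14-\ell^2.
\end{equation}
For $m\in[0,1]$,
\[
(1-\ell m)^2-\tfrac14-(2-m)(\tfrac14-\ell^2)=(m^2-m+2)\ell^2-2m\ell+\tfrac{1+m}4\geq0,
\]
because the discriminant $4m^2-(m^3+m+2)$ is not positive. Hence \eqref{EqEnergy} implies $\sum_{k\neq j}(2-m_k)|y_k|^2\leq1$. This says that $2\|y\|^2\leq1+\|x\|^2$, so $|\theta|\leq1/2$.

Now let $w\in\ran Q$ be a unit vector, and put $\epsilon=\|Nw\|$. From $\lambda=\theta+t\langle v,Ev\rangle/\|v\|^2$ we get $\operatorname{Im}(e^{-i\phi}\lambda)=-\theta\sin\phi$. Consequently,
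\[
\operatorname{Im}\big(e^{-i\phi}\langle w,Nw\rangle\big)=-\sin\phi\,\langle w,(J-\theta M)w\rangle,
\]
and therefore
\begin{equation}\label{EqUp}
|\langle w,Jw\rangle|\leq\tfrac12+\epsilon/s.
\end{equation}

All entries of the diagonal operator $J-\lambda M$ have modulus at least $1/2$. They have modulus at least one on $\ker(J+I)$ if $\operatorname{Re}\lambda\geq0$, and on $\ker(J-I)$ otherwise. Let $w'$ be the component of $w$ in that subspace. Then
\[
\tfrac14+\tfrac34\|w'\|^2\leq\|(J-\lambda M)w\|^2\leq(\tfrac12+\epsilon)^2,
\]
so that $|\langle w,Jw\rangle|\geq1-2\|w'\|^2\geq1-\frac83(\epsilon+\epsilon^2)$. Together with \eqref{EqUp}, this gives
\[
\tfrac12\leq\epsilon/s+\tfrac83(\epsilon+\epsilon^2).
\]
If $\epsilon<s/8$, the right-hand side is smaller than $\frac18+\frac38$. Hence $\epsilon\geq s/8$, which is the first claim. By \eqref{EqXX}, we have $x=\tilde x+\lambda WN^{-1}W\tilde x$, and so $\|x\|\leq(1+4/s)\kappa\leq5\kappa/s$.
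\end{proof}

\subsection{Proof of Theorem \ref{ThmP}}
Here $G(t)=x(t)\otimes u$, so $K(t)$ has rank at most two and $K^{(n)}=x^{(n)}\otimes u-u\otimes x^{(n)}$. Lemma \ref{LemVec} gives $\|K^{(n)}\|_1\leq2\kappa$. By \eqref{EqNormK} and Lemma \ref{LemAngle}, applied at $t$ and at $\bar t$,
\[
\|K(re^{i\phi})\|_\infty\leq\min\Big(1,\frac{5\kappa}{|\sin\phi|}\Big).
\]
For $0\leq c\leq1$, we have
\[
\frac1{2\pi}\int_0^{2\pi}\min\Big(1,\frac{c^2}{\sin^2\phi}\Big)d\phi=\frac2\pi\big(\arcsin c+c\sqrt{1-c^2}\big)\leq\frac{4c}\pi.
\]
The bound $4c/\pi$ for the integral is trivial if $c>1$. Thus $\av_r\|K\|_\infty^2\leq20\kappa/\pi$ for all $r$. By \eqref{EqCayley}, the operator $P^{(n)}(P-Q)$ is the $n$-th coefficient of $(I-K)^{-1}$ for $n\geq1$. Since $P-Q$ is unitary, Lemma \ref{LemQuad} gives
\[
\|P^{(n)}\|_1\leq2\kappa+\frac{240}\pi\kappa\leq80\kappa.
\]
Multiplying by $(2\delta)^n$ proves the first claim. The second follows by summing over $n\geq p$ in \eqref{EqSeries}.

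Similarly, \eqref{EqConv} and Lemma \ref{LemVec} give $\|P^{(n)}\|_2\leq\sqrt2\,n\min(\beta,\kappa)$. Summing with $n\leq p(n-p+1)$ for $n\geq p$, we obtain \eqref{EqSmallConst}.\qed

\subsection{Proof of Theorem \ref{ThmL}}
We may assume that $E\neq0$, and we take $\delta=\delta_j$. For $n\geq2$, \eqref{EqEigen} and Lemma \ref{LemVec} give
\[
|\lambda^{(n)}|=|\langle b,y^{(n-1)}\rangle|\leq\beta^2.
\]
In the original scale, $\lambda_j^{(n)}=g_j(2\delta)^n\lambda^{(n)}$ and $\beta_j=2\delta\beta$. This proves the first claim. If $\delta<1/2$, then \eqref{EqSeries} shows that $\hat\lambda_j=\lambda_j+g_j\lambda(2\delta)$, and the second claim follows by summation.\qed

\subsection{Proof of Theorem \ref{ThmJ}}
Let $|t|=r<1$. We write \eqref{EqV} as $Vv=BV(H/a)v+a^{-1}tBTEv$ and iterate. Since $B$ is a contraction, $V=V(P+G)$, and $(H/a)^m(P+G)$ tends to zero geometrically, we obtain
\[
V=\frac1a\sum_{m\geq0}B^{m+1}TC_m,\qquad C_m=tPE(H/a)^m(P+G).
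\]
We have $PE=PAW^{-1}$ and $\q((P+G)f)\leq\|f\|^2$. Hence \eqref{EqSumP} yields
\begin{equation}\label{EqSumC}
\sum_{m\geq0}\|C_mf\|^2\leq\frac{r^2}{4\gamma}\|f\|^2,\qquad f\in\mathcal H.
\end{equation}
Let $Y$ be a Hilbert--Schmidt operator. Apply \eqref{EqSumC} to the columns of $Y^*$ and \eqref{EqSumQ} to the columns of $T$. By the Cauchy--Schwarz inequality,
\[
|\tr(Y^*V)|\leq\frac1a\sum_{m\geq0}\|C_mY^*\|_2\|B^{m+1}T\|_2\leq\frac r{2a\gamma}\|Y\|_2\|T\|_2.
\]
As $2a\gamma=1-r^2$, it follows that
\[
\|G(t)\|_2\leq\Big(1+\frac r{1-r^2}\Big)\|T(t)\|_2\leq\frac{\kappa r}{1-r},\qquad\|K(t)\|_2\leq\frac{\sqrt2\kappa r}{1-r}.
\]
One of $P,Q$ has finite rank, so $K$ is holomorphic in the Hilbert--Schmidt norm. By \eqref{EqConv} and Parseval's identity,
\[
\|P^{(n)}\|_2\leq\sqrt n\,r^{-n}\big(\av_r\|K\|_2^2\big)^{1/2}\leq\sqrt{2n}\,\kappa\frac{r^{1-n}}{1-r}.
\]
Choosing $r=1-1/n$ for $n\geq2$, and letting $r\to0$ for $n=1$, shows that
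\begin{equation}\label{EqInf}
\inf_{0<r<1}\frac{r^{1-n}}{1-r}\leq en.
\end{equation}
Since $\sqrt2e<4$, we get $\|P^{(n)}\|_2\leq4n^{3/2}\kappa$, which is the first claim. The second follows from \eqref{EqSeries}, the inequality $(p+i)^{3/2}\leq p^{3/2}(i+1)^{3/2}\leq p^{3/2}\binom{i+2}2$, and the identity $\sum_{i\geq0}\binom{i+2}2(2\delta)^i=(1-2\delta)^{-3}$.\qed

\subsection{Proof of Proposition \ref{PropSharp}}
For (i), we work in the original scale. Let $0<\vartheta<\pi/2$ and
\[
\Sigma=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad E=\delta\begin{pmatrix}-\cos\vartheta&\sin\vartheta\\\sin\vartheta&\cos\vartheta\end{pmatrix}.
\]
Then $g_1=1$, $\delta_1=\delta$ and $\beta_1=\delta\sin\vartheta$. Put $z=2\delta t$ and $\Delta=(1-2z\cos\vartheta+z^2)^{1/2}$, which is holomorphic for $|z|<1$. The top eigenvalue of $\Sigma+tE$ is
\[
\frac{1+\Delta}2=1-\delta t\cos\vartheta+\beta_1^2\frac{2t^2}{\Delta+1-z\cos\vartheta},
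\]
and both off-diagonal entries of its eigenprojection equal $\beta_1t/\Delta$. As $\vartheta\to0$, the functions multiplying $\beta_1^2$ and $\beta_1$ converge to $t^2/(1-2\delta t)$ and $t/(1-2\delta t)$, locally uniformly on $|t|<1/(2\delta)$. Their Taylor remainders at $t=1$ therefore converge to $(2\delta)^{p-2}/(1-2\delta)$ for $p\geq2$ and to $(2\delta)^{p-1}/(1-2\delta)$ for $p\geq1$, respectively. Taking $\vartheta$ small and using \eqref{EqKappaBeta} proves (i).

The upper bound in (ii) is Theorem \ref{ThmP}. For the lower bound, we normalize again and put $\epsilon=\sup_{n\geq1}\|P^{(n)}\|_2$. Since $\ker P(t)=v(\bar t)^\perp$, we have
\[
QP(t)u=\frac{x(t)}{1+\langle x(\bar t),x(t)\rangle},
\]
and the denominator has modulus at most two. With \eqref{EqXX}, this gives for $|t|=r$
\[
\|\tilde x(t)\|\leq2\|x(t)\|\leq4\|P(t)-P\|_2\leq\frac{4\epsilon r}{1-r}.
\]
By Cauchy's estimate and \eqref{EqInf}, we get $\|T^{(m)}\|_2\leq4em\epsilon$. Hence $\sum_{m\geq1}2^{1-m}\|T^{(m)}\|_2\leq16e\epsilon\leq44\epsilon$. Multiplying by $2\delta$ gives the claim.\qed

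\section{Applications}
We now show that, for empirical covariance operators, $\kappa_\J$ has the size of the linear term. All operators in this section are in their original scale.

\subsection{The empirical covariance operator}
Let $X_1,\dots,X_n$ be independent copies of a random vector $X$ in a real Hilbert space $\mathcal H$, and let $\hat\Sigma=n^{-1}\sum_{h=1}^nX_h\otimes X_h$. The following is Assumption 2 of \cite{W19}, without the symmetry required there.

\begin{assumption}\label{Ass}
We have $X=\sum_k\lambda_k^{1/2}\eta_ku_k$ with $\sum_k\lambda_k<\infty$. The $\eta_k$ are independent and centered, have variance one, and satisfy $\EE^{1/q}|\eta_k|^q\leq L\sqrt q$ for all $q\geq1$.
\end{assumption}

With $\J$ and $d_k$ as in Section \ref{SecCluster}, define
\[
\mathbf m=\max_k\frac{\lambda_k}{d_k},\quad\mathbf r=\sum_k\frac{\lambda_k}{d_k},\quad\bar\delta^2=\frac{\mathbf m\mathbf r}n,\quad\sigma^2=\frac1n\sum_{i\in\J}\sum_{k\notin\J}\frac{\lambda_i\lambda_k}{(\lambda_i-\lambda_k)^2}.
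\]
Then $1\leq\mathbf m\leq\mathbf r$ and $\EE\|P_\J^{(1)}\|_2^2=2\sigma^2$.

The vector $WX$ is sub-Gaussian, and its covariance operator has norm $\mathbf m$ and trace $\mathbf r$. As in \cite{W19}, we apply to it the inequality of Koltchinskii and Lounici \cite[Theorem 9]{KL17a}. It states that, for $s\geq1$, with probability at least $1-e^{-s}$,
\[
\delta_\J\leq C_L\max\Big(\sqrt{\frac{\mathbf m\mathbf r}n},\frac{\mathbf r}n,\mathbf m\sqrt{\frac sn},\frac{\mathbf ms}n\Big).
\]
Since $\mathbf m/\sqrt n\leq\bar\delta$ and $\mathbf r/n\leq\bar\delta^2$, there are constants $c_1\in(0,1/4]$ and $c_2>0$, depending only on $L$, such that $\bar\delta\leq c_1$ implies
\begin{equation}\label{EqKL}
\EE\delta_\J^q\leq C_{L,q}\bar\delta^q\quad(q\geq1),\qquad\mathbb P(\delta_\J>1/4)\leq e^{-2c_2n/\mathbf m^2}.
\end{equation}

\begin{lemma}\label{LemKappa}
Let $Q=I-P_\J$ and $\alpha=\max(\bar\delta,\|QWEWQ\|_\infty)$. Under Assumption \ref{Ass}, there is a constant $C$ depending only on $L$ such that
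\[
\EE\frac{\kappa_\J(\alpha)^4}{(1+\alpha)^2}\leq C\sigma^4.
\]
\end{lemma}

\begin{proof}
If $\xi_h$ are independent centered random vectors in a Hilbert space, then expanding the fourth power gives
\begin{equation}\label{EqFourth}
\EE^{1/2}\Big\|\sum_h\xi_h\Big\|^4\leq\sqrt3\sum_h\EE^{1/2}\|\xi_h\|^4.
\end{equation}
Fix $m\geq1$ and $i\in\J$. We may assume that $\lambda_i>0$, since otherwise $Eu_i=0$. We work on $\ran Q$ and put
\[
R=R_{i,\J},\quad M=|R|,\quad J=\operatorname{sign}(R),\quad Y_h=M^{1/2}QX_h.
\]
Let $\Gamma=M\Sigma$ and $\hat\Gamma=n^{-1}\sum_hY_h\otimes Y_h$, and set $A=\hat\Gamma-\Gamma=M^{1/2}EM^{1/2}$. Because $M\leq W^2$, we have $\|A\|_\infty\leq\alpha$, $\|\Gamma\|_\infty\leq\mathbf m$ and $\tr\Gamma\leq\mathbf r$. With $\tau_i=\tr(M\Gamma)$, we also have $\sigma^2=n^{-1}\sum_{i\in\J}\lambda_i\tau_i$.

Let $\eta_{i,h}$ be the $i$-th coefficient of $X_h$. Then
\[
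(RE)^mu_i=\frac{\sqrt{\lambda_i}}n\sum_{h=1}^n\eta_{i,h}M^{1/2}UY_h,\qquad U=(JA)^{m-1}J.
\]
The variables $U$, $Y_h$ and $\alpha$ are measurable with respect to the $\sigma$-field $\mathcal F$ generated by $QX_1,\dots,QX_n$, and the $\eta_{i,h}$ are independent of $\mathcal F$. By \eqref{EqFourth},
\begin{equation}\label{EqCond}
\EE^{1/2}\big[\|(RE)^mu_i\|^4\,\big|\,\mathcal F\big]\leq C\frac{\lambda_i}n\tr(MU\hat\Gamma U^*).
\end{equation}

Let $\Pi$ be the sum of the $P_k$ with $k\notin\J$ and $\lambda_k<\lambda_i/2$, and split $M=M'+M\Pi$. Comparing diagonal entries shows that
\begin{gather*}
\Gamma\leq\lambda_iM'+I,\qquad\lambda_i\tr(M'^2)\leq2\tau_i,\qquad\tr M'\leq\tau_i,\\
M\Pi\leq2\lambda_i^{-1}\Pi,\qquad\tr(\Pi\Gamma)\leq\lambda_i\tau_i.
\end{gather*}
In particular, $\hat\Gamma\leq\lambda_iM'+(1+\alpha)I$. Since $\|U\|_\infty\leq\alpha^{m-1}$ and $\tr(M'UM'U^*)\leq\|U\|_\infty^2\tr(M'^2)$, we get
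\begin{equation}\label{EqHead}
\tr(M'U\hat\Gamma U^*)\leq(3+\alpha)\alpha^{2m-2}\tau_i.
\end{equation}

For $m=1$, the remaining part of the trace is $\tr(M\Pi\hat\Gamma)$. Its $L^2$-norm is at most $C\tau_i$ by Minkowski's inequality. For $m\geq2$, we use $\|\Pi U\|_2\leq\|\Pi A\|_2\alpha^{m-2}$, $\|\hat\Gamma\|_\infty\leq\mathbf m(1+\alpha)$ and $\alpha^2\geq\mathbf m\mathbf r/n$. These give
\begin{equation}\label{EqTail}
\tr(M\Pi U\hat\Gamma U^*)\leq(1+\alpha)\alpha^{2m-2}\frac{2n}{\lambda_i\mathbf r}\|\Pi A\|_2^2.
\end{equation}
By \eqref{EqFourth} and the Cauchy--Schwarz and Minkowski inequalities,
\begin{equation}\label{EqPiA}
\EE^{1/2}\|\Pi A\|_2^4\leq\frac Cn\EE^{1/4}\|\Pi Y_1\|^8\,\EE^{1/4}\|Y_1\|^8\leq\frac Cn\tr(\Pi\Gamma)\tr\Gamma\leq\frac Cn\lambda_i\tau_i\mathbf r.
\end{equation}

Combining \eqref{EqCond}--\eqref{EqPiA}, we see that the $L^2$-norm of
\[
(1+\alpha)^{-1}\alpha^{2-2m}\|(R_{i,\J}E)^mu_i\|^2
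\]
is at most $C\lambda_i\tau_i/n$, where $C$ does not depend on $m$ or $i$. Summing over $i\in\J$ shows that the $L^4$-norm of $(1+\alpha)^{-1/2}\alpha^{1-m}\|T^{(m)}\|_2$ is at most $C\sigma$. It remains to sum over $m$ with weights $2^{1-m}$.
\end{proof}

\subsection{Empirical eigenprojections}

\begin{thm}\label{ThmCov}
Suppose that Assumption \ref{Ass} holds and that $\bar\delta\leq c_1$. For every $p\geq1$, there is a constant $C$ depending only on $L$ and $p$ such that
\[
\EE^{1/2}\Big\|\hat P_\J-\sum_{l=0}^{p-1}P_\J^{(l)}\Big\|_2^2\leq C\sigma\bar\delta^{p-1}+\sqrt{2\min(|\J|,|\J^c|)}\,e^{-c_2n/\mathbf m^2}.
\]
\end{thm}

\begin{proof}
Let $\delta=\max(\delta_\J,\bar\delta)$. Then $\delta\geq\alpha$, and so $\kappa_\J(\delta)\leq\kappa_\J(\alpha)$. If $\delta_\J\leq1/4$, we use the remainder bound in Theorem \ref{ThmJ}. If $\delta_\J>1/4$, the coefficient bound in that theorem gives $\|P_\J^{(l)}\|_2\leq C\kappa_\J(\alpha)\delta^{p-1}$ for $1\leq l<p$, and we use $\|\hat P_\J-P_\J\|_2^2\leq2\min(|\J|,|\J^c|)$. Altogether,
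\[
\Big\|\hat P_\J-\sum_{l=0}^{p-1}P_\J^{(l)}\Big\|_2\leq C\kappa_\J(\alpha)\delta^{p-1}+\sqrt{2\min(|\J|,|\J^c|)}\,\mathbf 1(\delta_\J>1/4).
\]
By the Cauchy--Schwarz inequality, Lemma \ref{LemKappa} and \eqref{EqKL},
\[
\EE\big[\kappa_\J(\alpha)^2\delta^{2p-2}\big]\leq C\sigma^2\,\EE^{1/2}\big[(1+\delta)^2\delta^{4p-4}\big]\leq C\sigma^2\bar\delta^{2p-2}.
\]
The tail bound in \eqref{EqKL} handles the indicator.
\end{proof}

\begin{corollary}\label{CorCov}
In Theorem \ref{ThmCov}, let $\J=\{j\}$ and suppose that $\lambda_{j+1}\geq\lambda_j/3$. Then the exponential term can be omitted. In particular,
\[
\Big|\EE^{1/2}\|\hat P_j-P_j\|_2^2-\sqrt2\sigma\Big|\leq C\sigma\bar\delta.
\]
\end{corollary}

\begin{proof}
We have $\mathbf m\leq1+\lambda_j/g_j\leq2\lambda_j/g_j$. The eigenvalue nearest to $\lambda_j$ contributes at least $\lambda_j^2/(3g_j^2)$ to $n\sigma^2$. Hence $\mathbf m^2/n\leq\min(12\sigma^2,\bar\delta^2)$, and $e^{-c_2n/\mathbf m^2}\leq C(\mathbf m^2/n)^{p/2}\leq C\sigma\bar\delta^{p-1}$. The last claim follows from the case $p=2$ and the triangle inequality.
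\end{proof}

\begin{remark}
In Corollary \ref{CorCov}, the condition $\bar\delta\leq c_1$ agrees up to constants with condition (4.1) of \cite{W19}. Under that condition, Theorem 5 of \cite{W19} bounds $\EE^{1/2}\|\hat P_j-P_j\|_2^2$ by $C_p(\sigma+\bar\delta^p)$, using a combinatorial moment computation. Corollary \ref{CorCov} removes the additive term and identifies the leading constant.
\end{remark}

\subsection{Sub-exponential decay of eigenvalues}
Let $\lambda_k=e^{-k^\varrho}$ with $0<\varrho\leq1$, and let $\J=\{j\}$. Then $\lambda_{j+1}\geq\lambda_j/e$. By \cite[Lemma 8]{W19}, we have $\lambda_j/g_j\leq Cj^{1-\varrho}$, $\mathbf r\leq Cj$ and $n\sigma^2\leq Cj^{2-2\varrho}$, with $C$ depending only on $\varrho$. Corollary \ref{CorCov} thus takes the following form.

\begin{corollary}
Suppose that Assumption \ref{Ass} holds with $\lambda_k=e^{-k^\varrho}$, and let $p\geq1$. There are constants $c,C>0$ depending only on $L$, $\varrho$ and $p$ such that, for all $j\leq cn^{1/(2-\varrho)}$,
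\[
\EE^{1/2}\Big\|\hat P_j-\sum_{l=0}^{p-1}P_j^{(l)}\Big\|_2^2\leq C\frac{j^{1-\varrho}}{\sqrt n}\Big(\frac{j^{2-\varrho}}n\Big)^{(p-1)/2}.
\]
\end{corollary}

For $p=1$, this bound appears in \cite[Corollary 8]{W19} in the smaller range $j\leq cn^{(1-\epsilon)/(2-\varrho)}$, $\epsilon>0$. For $\varrho=1$, we have $\sigma^2\asymp1/n$ and $\EE\beta_j^2\asymp j/n$. The right-hand side of \eqref{EqOldP} is at least $\beta_j^p$, so in this case the corollary gains a factor $\sqrt j$ at every order.

\end{document}
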